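\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amsthm, amssymb, a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\a{\alpha}
\def\b{\beta}
\def\e{\epsilon}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\ga{\mathsf{a}}
\def\gb{\mathsf{b}}
\def\gc{\mathsf{c}}
\def\gd{\mathsf{d}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Rrk}{\mathit{R}rk}

\title{Sharp bounds on the ranks of products of identity tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a partition of $\{1,\dots,d\}$ and let $R$ be a family of such partitions. Naslund asked for the $R$-rank of the product of identity tensors of size $n$ on the parts of $P$. Let $k$ be the least number of parts of $P$ split by a member of $R$. We prove that over every field this rank is $1$ if $k=0$, exactly $n$ if $k=1$, and at least $2n-2$ otherwise. The previous general lower bound was $n^{3^{-2^{d+1}}}$. If the parts of $P$ have size at most three, then the rank is superlinear exactly when $k \ge 2$. If they are pairs, then the least possible exponent for a family of bipartitions is $\sqrt{k}$, and every symmetric family attains it. If they are large, then the exponent can be arbitrarily close to $1$, whatever the value of $k$.
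\end{abstract}

\tableofcontents

\section{Introduction}

We work over an arbitrary field $\F$. An \emph{order-$d$ tensor} is a function from a product of $d$ finite sets to $\F$, and unless we say otherwise each of these sets is $[n]$ for some integer $n \ge 2$. If $x$ is a point of the product and $J \subset [d]$, then $x(J)$ is the tuple of its coordinates indexed by $J$. Terms $o(1)$ tend to zero as $n$ tends to infinity with all other data fixed, and logarithms are in base $2$.

\subsection{Products of identity tensors}

We use the notation of Karam \cite{Karam} for the notions of rank introduced by Naslund \cite{Naslund}.

\begin{definition}
Let $d \ge 2$ be an integer and let $R$ be a non-empty family of partitions of $[d]$. The \emph{$R$-rank} $\Rrk T$ of an order-$d$ tensor $T$ is the least number of summands needed to write $T$ as a sum of tensors of the form $\prod_{J \in Q} a_J(x(J))$, where the partition $Q \in R$ may vary with the summand.
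\end{definition}

The tensor rank, the slice rank and the partition rank are all of this kind. For a non-empty set $B \subset [d]$ let $\Delta_B(x(B))$ be $1$ if the coordinates of $x(B)$ are all equal and $0$ otherwise, and for a partition $P$ of $[d]$ let
\[ \Delta_P(x) = \prod_{B \in P} \Delta_B(x(B)). \]
If $P$ refines a member of $R$ then $\Rrk \Delta_P = 1$. The remaining case is the subject of this paper.

\begin{question}[\cite{Naslund}, Problem 13] \label{Naslund question}
What is $\Rrk \Delta_P$ when $P$ refines no member of $R$?
\end{question}

\subsection{Earlier work on Naslund's questions}

When $P$ has a single part the answer is $n$, by Naslund's extension \cite{Naslund} of Tao's lemma on the slice rank of diagonal tensors. For general $P$ and $R$, Karam \cite[Theorem 1.4]{Karam} proved
\begin{equation} \Rrk \Delta_P \ge n^{3^{-2^{d+1}}}. \label{Karam bound} \end{equation}
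He obtained the bound $n$ in several special cases, and left open whether it, or even $\Omega(n)$, holds in general.

One instance has been studied much more than the others, namely
\begin{equation} P = \{\{1,4\},\{2,3\}\}, \qquad R = \{\{\{1,2\},\{3,4\}\}, \{\{1,3\},\{2,4\}\}\}. \label{order four instance} \end{equation}
Naslund \cite[Problem 12]{Naslund} asked whether the rank is then superlinear. This is a form of the sum-of-squares problem, which Hrube\v{s}, Wigderson and Yehudayoff \cite{HWY} had connected to non-commutative circuits. Hrube\v{s} \cite{Hrubes} gave the upper bound $O(n^{1.62})$ for that problem, and the bound $n^{\sqrt2+o(1)}$ is proved by Gaspers \cite[Lemma 15 and Theorem 35]{Gaspers}. Lower bounds became available with the Euclidean pricing theorem of OpenAI. Raz \cite{Raz} states that theorem, deduces exponential lower bounds for non-commutative circuits from it, and reports that Liu and Sra have applied it to the sum-of-squares problem. Sharp trade-offs for products of identity matrices and two bipartitions, and separations for three, are the subject of \cite{TwoCuts}. Our concern here is with arbitrarily many partitions and with parts of any size.

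\subsection{Main results}

Our results are stated in terms of a single parameter.

\begin{definition}
A set $S$ \emph{splits} a set $B$ if $B \cap S$ and $B \setminus S$ are both non-empty, and a partition splits $B$ if one of its parts does. We write $k(P,R)$ for the minimum, over all $Q \in R$, of the number of parts of $P$ split by $Q$.
\end{definition}

The hypothesis of Question \ref{Naslund question} says that $k(P,R) \ge 1$. Choosing $Q$ that attains the minimum and expanding $\Delta_B = \sum_{i=1}^n \prod_{j \in B} 1_{x_j=i}$ for each part $B$ that it splits, we get
\begin{equation} \Rrk \Delta_P \le n^{k(P,R)}. \label{trivial upper bound} \end{equation}
Our first theorem replaces \eqref{Karam bound} by the best possible bound, with no dependence on $d$.

\begin{theorem} \label{Linear theorem}
Let $d,n \ge 2$ be integers, let $P$ be a partition of $[d]$, and let $R$ be a non-empty family of partitions of $[d]$.
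\begin{enumerate}
\item If $k(P,R) = 1$, then $\Rrk \Delta_P = n$.
\item If $k(P,R) \ge 2$, then $\Rrk \Delta_P \ge 2n-2$.
\end{enumerate}
In particular $\Rrk \Delta_P \ge n$ whenever $P$ refines no member of $R$, and for $n \ge 3$ equality holds if and only if $k(P,R)=1$.
\end{theorem}

The separations between notions of rank in \cite[Corollary 1.6 and Theorem 1.10]{Karam} therefore hold with $n$ in place of $n^{c(d)}$. This cannot be improved in general, as the slice rank never exceeds $n$.

We next turn to $k(P,R) \ge 2$, beginning with products of identity matrices. We call a family $R$ of bipartitions \emph{$P$-symmetric} if, whenever $\{S,S^c\} \in R$ and $S$ splits $B \in P$, the bipartition obtained by exchanging $B \cap S$ and $B \setminus S$ is also in $R$. The family in \eqref{order four instance} is the smallest interesting example.

\begin{theorem} \label{Pairs theorem}
Let $d \ge 2$ be an integer, let $P$ be a partition of $[d]$ into parts of size at most $2$, let $R$ be a non-empty family of bipartitions of $[d]$, and let $k = k(P,R)$. Then $\Rrk \Delta_P \ge n^{\sqrt{k}-o(1)}$. If $R$ is $P$-symmetric, then
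\[ \Rrk \Delta_P = n^{\sqrt{k}+o(1)}. \]
\end{theorem}

We claim no novelty for the instance \eqref{order four instance}. For general $k$ the theorem determines the exponent of the multiquadratic sum-of-squares problem of Rossman and Zhu \cite{RossmanZhu} in each fixed degree.

\begin{corollary} \label{Squares corollary}
Let $k \ge 1$ be an integer. The least number of complex $k$-linear forms whose squares sum to $\prod_{i=1}^k (y_{i,1}^2 + \dots + y_{i,n}^2)$ is $n^{\sqrt{k}+o(1)}$.
\end{corollary}

\begin{proof}
Let $P$ consist of $k$ pairs and let $R$ consist of the bipartitions splitting all of them. As a multilinear form, $\Delta_P$ is $\prod_i \langle y_i, z_i \rangle$. Setting $z_i=y_i$ in a decomposition of length $r$ gives a sum of $r$ products of two $k$-linear forms, and hence of $2r$ squares. Conversely, polarising a sum of $s$ squares in each $y_i$ gives a decomposition of $2^k \Delta_P$ of length at most $2^k s$.
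\end{proof}

If the parts have size at most three, we can decide for every $R$ whether the rank is superlinear. We write $\omega$ for the exponent of matrix multiplication over $\F$.

\begin{theorem} \label{Small parts theorem}
Let $d,m \ge 2$ be integers, let $P$ be a partition of $[d]$ into parts of size at most $m$, and let $R$ be a non-empty family of partitions of $[d]$ with $k(P,R) \ge 1$. Let $\kappa = \lfloor k(P,R)/2 \rfloor + 1$. Then
\[ \Rrk \Delta_P \ge n^{\sqrt{\kappa}/(m-1) - o(1)}, \quad \text{and if $m \le 3$ then} \quad \Rrk \Delta_P \ge n^{\sqrt{3\kappa}/\omega - o(1)}. \]
\end{theorem}

Over every field $\omega < 2.376$ \cite{CW}, so $\sqrt6/\omega > 1.03$. For parts of size at most three and large $n$, the rank is thus $1$, or $n$, or at least $n^{1.03}$, according to whether $k(P,R)$ is $0$, or $1$, or at least $2$. One might expect a gap of this kind for all partitions. Our last theorem shows that there is none, even when $k(P,R)$ is large.

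\begin{theorem} \label{Large parts theorem}
Let $k \ge 2$ be an integer and let $\e > 0$. There exist $m$ and $C$, depending only on $k$ and $\e$, with the following property. If $P$ is a partition into $k$ parts each of size at least $m$, and $R$ is the family of bipartitions that split all $k$ parts, then $\Rrk \Delta_P \le C n^{1+\e}$ for every $n$.
\end{theorem}

These results do not answer Question \ref{Naslund question} in every case. In particular we do not know whether $k(P,R) \ge 2$ always forces the exponent to exceed $1$ by an amount depending on $P$.

Theorem \ref{Linear theorem} is proved in Section \ref{Section: linear} using Chern classes. Section \ref{Section: superlinear} contains the lower bounds of Theorems \ref{Pairs theorem} and \ref{Small parts theorem}, and is the only place where the pricing theorem is used. Section \ref{Section: symmetric} completes the proof of Theorem \ref{Pairs theorem}, and Section \ref{Section: large parts} proves Theorem \ref{Large parts theorem}.

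\section{The sharp linear lower bound} \label{Section: linear}

For $S \subset [d]$ we write $\rk_S T$ for the rank of $T$ viewed as a matrix with rows indexed by $x(S)$ and columns indexed by $x(S^c)$. All our lower bounds begin with a reduction to bipartitions.

\begin{lemma} \label{Coarsening}
Let $k = k(P,R) \ge 1$ and let $r = \Rrk \Delta_P$. Then there is a decomposition
\begin{equation} \Delta_P(x) = \sum_{t=1}^r a_t(x(S_t))\, b_t(x(S_t^c)) \label{bipartite decomposition} \end{equation}
in which every $S_t$ splits at least $\lfloor k/2 \rfloor + 1$ parts of $P$. If $R$ consists of bipartitions, then we may require every $S_t$ to split at least $k$ parts.
\end{lemma}

\begin{proof}
The second claim is immediate. For the first, let $Q \in R$ and let $S$ be the union of a uniformly random set of parts of $Q$. A set split by $Q$ is split by $S$ with probability at least $1/2$, so on average $S$ splits at least $k/2$ parts of $P$. The empty union splits none, so some $S$ splits more than $k/2$. Any product over the parts of $Q$ is a function of $x(S)$ times a function of $x(S^c)$.
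\end{proof}

Let $B_1, \dots, B_h$ be the parts of $P$ of size at least $2$, and choose an element $j_i \in B_i$ for each $i \in [h]$. We give each $j \in [d]$ a \emph{weight} in the polynomial ring $\Z[\a_1, \dots, \a_h]$. The elements of $B_i \setminus \{j_i\}$ have weight $\a_i$, the element $j_i$ has weight $-(|B_i|-1)\a_i$, and the elements of singleton parts have weight $0$. Let $\ell_S$ be the total weight of $S$. The coefficient of $\a_i$ in $\ell_S$ is then non-zero if and only if $S$ splits $B_i$.

We will show that every decomposition \eqref{bipartite decomposition} satisfies
\begin{equation} \ell_{S_1} \cdots \ell_{S_r} \in (\a_1^n, \dots, \a_h^n). \label{divisibility} \end{equation}

\subsection{Two examples}

\begin{example}
Let $P = \{\{1,2\},\{3,4\},\{5,6\}\}$, and let $R$ consist of the three bipartitions with a side equal to $\{1,3,4\}$, $\{3,5,6\}$ or $\{5,1,2\}$. The usual approach would be to contract with vectors that annihilate the factors $a_t$. Here the choices are circular: the vector in position $1$ has to depend on those in positions $3,4$, that in position $3$ on those in positions $5,6$, and that in position $5$ on those in positions $1,2$. However, the three sides have weights $\pm\a_1, \pm\a_2, \pm\a_3$, so \eqref{divisibility} shows that one of them is used at least $n$ times.
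\end{example}

\begin{example}
In the instance \eqref{order four instance} the weights are $\a_1+\a_2$ and $\a_1-\a_2$ up to sign. Their product belongs to $(\a_1^2, \a_2^2)$, so \eqref{divisibility} allows a decomposition of length $2$ when $n=2$. There is indeed one, since on $[2]^4$ we have
\[ 1_{x_1=x_4} 1_{x_2=x_3} = 1_{x_1=x_3} 1_{x_2=x_4} - (x_2-x_1)(x_4-x_3). \]
The bound $2n-2$ in Theorem \ref{Linear theorem} is hence attained for $n=2$, and the characterisation of equality does need $n \ge 3$.
\end{example}

\subsection{The divisibility statement}

The idea of using characteristic classes on the complement of a hypersurface to obstruct an algebraic identity goes back to the theorem of Hopf and Stiefel on sums of squares, which Dugger and Isaksen \cite{DuggerIsaksen} extended to all fields of characteristic other than $2$. We need only standard properties of Chow rings, for which we refer to \cite{Fulton}.

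\begin{proposition} \label{Divisibility proposition}
Let $d,n \ge 2$ be integers and let $P$ be a partition of $[d]$ with at least one part of size at least $2$. Then every decomposition \eqref{bipartite decomposition} satisfies \eqref{divisibility}.
\end{proposition}

\begin{proof}
We may assume that $\F$ is algebraically closed. We view \eqref{bipartite decomposition} as an identity between multilinear forms in $d$ vectors of $\F^n$. For each $i \in [h]$ we substitute a vector of variables $z_i$ in position $j_i$, and one vector of variables $y_i$ in all the other positions of $B_i$. In the singleton parts we substitute $(1,0,\dots,0)$. The left-hand side becomes $f_1 \cdots f_h$, where
\[ f_i = \sum_{s=1}^n y_{i,s}^{|B_i|-1} z_{i,s}. \]

Let $X = (\mathbb{P}^{n-1} \times \mathbb{P}^{n-1})^h$, with homogeneous coordinates $y_i, z_i$ and corresponding hyperplane classes $\a_i, \b_i$. Its Chow ring is
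\[ \CH(X) = \Z[\a_1, \b_1, \dots, \a_h, \b_h]/(\a_1^n, \b_1^n, \dots, \a_h^n, \b_h^n). \]
Let $D_i \subset X$ be the hypersurface $f_i=0$, which has class $(|B_i|-1)\a_i + \b_i$, and let $U$ be the complement of $D_1 \cup \dots \cup D_h$. We begin by computing $\CH(U)$.

For every $y_i \neq 0$ the polynomial $f_i$ is a non-zero linear form in $z_i$. Forgetting $z_i$ therefore exhibits $D_i$ as the bundle of lines in a vector bundle of rank $n-1$ over the product of the other $2h-1$ projective spaces, with relative hyperplane class $\b_i$. By the projective bundle theorem \cite[Theorem 3.3]{Fulton}, the restriction $\CH(X) \to \CH(D_i)$ is surjective. By the projection formula, the image of the pushforward $\CH(D_i) \to \CH(X)$ is then the ideal generated by the class of $D_i$.

Every irreducible subvariety of $X \setminus U$ lies in some $D_i$. The localisation sequence \cite[Proposition 1.8]{Fulton} hence shows that $\CH(U)$ is the quotient of $\CH(X)$ by the relations $\b_i = -(|B_i|-1)\a_i$. Under these relations $\b_i^n$ is a multiple of $\a_i^n$, so
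\[ \CH(U) = \Z[\a_1, \dots, \a_h]/(\a_1^n, \dots, \a_h^n). \]

After our substitution $a_t$ is homogeneous of degree $|(S_t \cap B_i) \setminus \{j_i\}|$ in $y_i$ and of degree $|S_t \cap \{j_i\}|$ in $z_i$. It is thus a section of a line bundle $L_t$ whose first Chern class on $U$ is $\ell_{S_t}$. Since $\sum_t a_t b_t = f_1 \cdots f_h$, the sections $a_1, \dots, a_r$ have no common zero on $U$. They therefore span a trivial line subbundle of $L_1 \oplus \dots \oplus L_r$ on $U$. By the Whitney formula \cite[Theorem 3.2]{Fulton} the top Chern class of this direct sum is zero in $\CH(U)$, and by the same formula that class is $\ell_{S_1} \cdots \ell_{S_r}$.
\end{proof}

\subsection{Proof of the linear lower bound}

Comparing degrees in \eqref{divisibility} already gives $r \ge n$. To go further we use the fact that the weights have real coefficients.

\begin{lemma} \label{Real forms}
Let $n \ge 2$ be an integer, and let $F$ be a product of $r$ real linear forms in $\a_1, \dots, \a_h$, each involving at least two variables. If $F \in (\a_1^n, \dots, \a_h^n)$, then $r \ge 2n-2$.
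\end{lemma}

\begin{proof}
Suppose that $r \le 2n-3$. Every monomial of $F$ has a variable with exponent at least $n$, which we call its \emph{large} variable, and all its other exponents are at most $n-3$. In particular $n \ge 3$, and no monomial of $F$ has an exponent equal to $n-2$ or $n-1$.

For an ordering $\pi$ of the variables let $M_\pi$ be the lexicographically leading monomial of $F$, which is the product of the first variables of its factors. The last variable of $\pi$ does not occur in $M_\pi$, so the large variable of $M_\pi$ is not the same for all $\pi$. We may hence find orderings $\pi, \pi'$, differing by the exchange of two adjacent variables $\a_i, \a_j$, such that $M_\pi$ and $M_{\pi'}$ have different large variables. These monomials agree in the exponents of all variables other than $\a_i, \a_j$. Without loss of generality the exponent of $\a_i$ is then at least $n$ in $M_\pi$ and at most $n-3$ in $M_{\pi'}$.

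Assign degrees to the variables that decrease strictly along $\pi$, except that $\a_i$ and $\a_j$ receive the same degree. The part of $F$ of highest degree is the product of the corresponding parts of its factors. It is therefore a non-zero multiple of a monomial in the other variables times a product of real linear forms in $\a_i, \a_j$, and both $M_\pi$ and $M_{\pi'}$ occur in it. Setting every variable except $\a_i$ to $1$ gives a polynomial $g$ with only real roots, whose coefficients are coefficients of $F$. It has a non-zero term of degree at least $n$, a non-zero term of degree at most $n-3$, and no term of degree $n-2$ or $n-1$.

The derivative $g^{(n-2)}$ is thus non-zero and has a multiple root at $0$. By Rolle's theorem, if a non-constant polynomial $p$ has only real roots, then so does $p'$, and every root of $p'$ that is not a root of $p$ is simple. Applying this $n-2$ times shows that $0$ is a root of $g$ of multiplicity at least $n$. This contradicts the presence of a term of degree at most $n-3$.
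\end{proof}

\begin{proof}[Proof of Theorem \ref{Linear theorem}]
We take the decomposition given by Lemma \ref{Coarsening}. Each $\ell_{S_t}$ is non-zero, so their product is a non-zero polynomial of degree $r$, and Proposition \ref{Divisibility proposition} gives $r \ge n$. With \eqref{trivial upper bound} this proves Item 1. If $k(P,R) \ge 2$ then each $\ell_{S_t}$ involves at least two variables, and Item 2 follows from Lemma \ref{Real forms}.
\end{proof}

\section{Superlinear lower bounds for small parts} \label{Section: superlinear}

\subsection{Euclidean prices}

A \emph{placement} of a tensor assigns a point of $\R^D$ to each of its positions. Several positions may receive the same point. We quote the Euclidean pricing theorem of OpenAI in the form given in \cite[Definition 4.6 and Theorem 2]{Raz}.

\begin{theorem}[Euclidean pricing] \label{Pricing}
For every field $\F$ and every integer $D \ge 1$ there is a function $H$ from tensors placed in $\R^D$ to $[0,\infty) \cup \{-\infty\}$ with the following properties.
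\begin{enumerate}
\item If $T$ and $T'$ have disjoint sets of positions, then $H(T \otimes T') = H(T) + H(T')$.
\item Applying a linear map to the tensor product of the factors placed at one point does not increase $H$. Inserting or deleting a one-dimensional factor does not change $H$.
\item The $N \times N$ identity matrix, placed at the points $u$ and $v$, has price $\|u-v\| \log N$.
\item If $T_1, \dots, T_M$ have the same format and the same placement, with image $Y$, then
\[ H(T_1 + \dots + T_M) \le \max_i H(T_i) + \delta(Y) \log M, \]
where $\delta(Y) = \sqrt{2\pi}\, \mathbb{E} \max_{y \in Y} \langle g,y \rangle$ for a standard Gaussian vector $g$.
\end{enumerate}
\end{theorem}

The next proof bounds the price of a low-rank summand using two auxiliary points, as in \cite[Lemma 5.2]{Raz}, where that construction is credited to OpenAI. We place all the pairs symmetrically about the origin and let the auxiliary points approach it.

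\begin{proposition} \label{Vector bound}
Let $P$ be a partition of $[2h]$ into pairs, let $p_1, \dots, p_{2h} \in \R^D$ be unit vectors with $p_i = -p_j$ whenever $\{i,j\} \in P$, and let $\phi>0$. There is a constant $C$, depending only on the vectors, such that the following holds for all $N \ge 3$. If the tensor $\Delta_P$ on $[N]^{2h}$ has a decomposition \eqref{bipartite decomposition} of length $r$ with $\| \sum_{j \in S_t} p_j \| \ge \phi$ for every $t$, then
\[ \log r \ge \phi \log N - C \sqrt{\log N}. \]
\end{proposition}

\begin{proof}
We place position $j$ at $p_j$ and let $Y = \{p_1, \dots, p_{2h}\}$. By Items 1 and 3 of Theorem \ref{Pricing} we have $H(\Delta_P) = 2h \log N$. Grouping the summands according to $S_t$, we write $\Delta_P$ as a sum of at most $2^{2h}$ tensors $T_S$ with $\rk_S T_S \le r$.

Fix such an $S$. Let $p_S = \sum_{j \in S} p_j$, let $v = p_S/\|p_S\|$, and let $\tau = (\log N)^{-1/2} < 1$. Consider the product of an $r \times r$ identity matrix placed at $\tau v$ and $-\tau v$, an $N \times N$ identity matrix placed at $p_j$ and $\tau v$ for each $j \in S$, and an $N \times N$ identity matrix placed at $p_j$ and $-\tau v$ for each $j \notin S$. The two matrices in a rank factorisation of $T_S$ define linear forms on the factors at $\tau v$ and at $-\tau v$, and applying them turns this product into $T_S$. Hence
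\[ H(T_S) \le 2\tau \log r + \Big( \sum_{j \in S} \|p_j - \tau v\| + \sum_{j \notin S} \|p_j + \tau v\| \Big) \log N. \]
The inequality $\sqrt{1+s} \le 1+s/2$ gives $\|p_j \mp \tau v\| \le 1 \mp \tau \langle p_j, v \rangle + \tau^2/2$. As $\sum_{j \notin S} p_j = -p_S$, we obtain
\[ H(T_S) \le 2\tau \log r + (2h - 2\tau\phi + h\tau^2) \log N. \]
Item 4 now yields $(2\tau\phi - h\tau^2) \log N \le 2\tau \log r + 2h\delta(Y)$. Dividing by $2\tau$ proves the claim with $C = h/2 + h\delta(Y)$.
\end{proof}

\subsection{Proofs of the superlinear lower bounds}

Applying a linear map in each position of a tensor preserves the length and the sets $S_t$ of a decomposition \eqref{bipartite decomposition}. If the new index set of a position is $[N]^s$, we may regard it as $s$ positions, which lie on the same side of every $S_t$. In this way we will turn each $\Delta_B$ into a product of identity matrices. Singleton parts are discarded by fixing their coordinates. We will choose the vectors for different parts of $P$ in orthogonal subspaces, so that the parts contribute additively to $\|p_S\|^2$. A part that is not split by $S$ contributes zero.

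\begin{proof}[Proof of the lower bound in Theorem \ref{Pairs theorem}]
We may assume $k \ge 1$. We give the two elements of the $i$th pair the vectors $e_i$ and $-e_i$, where $(e_i)$ is an orthonormal basis. By Lemma \ref{Coarsening} we may apply Proposition \ref{Vector bound} with $N=n$ and $\phi = \sqrt{k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Small parts theorem}]
By Lemma \ref{Coarsening} we may assume that every $S_t$ splits at least $\kappa$ parts.

For the first bound let $N = \lfloor n^{1/(m-1)} \rfloor$. For each part $B_i$ we restrict the labels to a copy of $[N]^{B_i \setminus \{j_i\}}$ inside $[n]$. In each position $j \in B_i \setminus \{j_i\}$ we then apply the linear map sending the basis vector of a label to the basis vector of its $j$th coordinate. This turns $\Delta_{B_i}$ into a product of $|B_i|-1$ identity matrices of size $N$, joining $j_i$ to the other elements of $B_i$. A set that splits $B_i$ splits at least one of them. We give all these matrices orthonormal directions and apply Proposition \ref{Vector bound} with $\phi = \sqrt{\kappa}$.

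For the second bound fix $\omega' > \omega$ and let $N = \lfloor n^{1/\omega'} \rfloor$. For large $n$ the $N \times N$ matrix multiplication tensor has tensor rank at most $n$, so it is the image of the order-$3$ identity tensor under a linear map in each position. It is also the product of three identity matrices of size $N$, which join the three positions cyclically. Take unit vectors $u_1,u_2,u_3$ with sum zero, and give the $s$th matrix the vector $u_s$ in position $s$ and the vector $-u_s$ in position $s+1$, with indices modulo $3$. A set that splits the triple then receives from it a total of $\pm(u_s - u_{s-1})$ for some $s$, which has norm $\sqrt3$.

Since $N^2 \le n$, a part of size $2$ restricts to a product of two identity matrices of size $N$. We give them the same direction and orientation, so that a set splitting this part receives a vector of norm $2 > \sqrt3$. Proposition \ref{Vector bound} applies with $\phi = \sqrt{3\kappa}$, and we conclude by letting $\omega'$ tend to $\omega$.
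\end{proof}

\section{Upper bounds for symmetric families} \label{Section: symmetric}

\subsection{The case of two matrices of different sizes}

Our induction requires a version of the bound $n^{\sqrt2+o(1)}$ of \cite{Gaspers} in which the two identity matrices have different sizes, and we give a direct proof of one. The generating function that we use is the four-point function of a free fermion, and its two expansions are operator product expansions (see for instance \cite{Kac}), but no knowledge of these is needed.

For a finite set $I$ of nonnegative integers let $w(I) = \sum_{i \in I} (i+1/2)$, which is an integer when $|I|$ is even. Let $\mathcal{I}(E)$ be the family of sets $I$ of even size with $w(I) \le E$, and let $\nu(E) = |\mathcal{I}(E)|$. This is the number of partitions of even integers at most $2E$ into distinct odd parts. The classical asymptotics for these partitions \cite{Hagis} give
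\begin{equation} \log \nu(E) = (c+o(1)) \sqrt{E} \quad \text{as } E \to \infty \label{partition asymptotics} \end{equation}
for an absolute constant $c>0$.

\begin{proposition} \label{Crossing}
Let $E_1, E_2 \ge 0$ be integers. The tensor $1_{I=L} 1_{J=K}$, where $I,L \in \mathcal{I}(E_1)$ and $J,K \in \mathcal{I}(E_2)$, can be written as $T_1 + T_2$, where the rank of $T_1$ across $(I,J)\,|\,(K,L)$ and the rank of $T_2$ across $(I,K)\,|\,(J,L)$ are both at most $(E_2+1)\nu(E_1+E_2)$.
\end{proposition}

\begin{proof}
We work in the exterior algebra over $\mathbb{Q}(z)$ on generators $\ga_i, \gb_i, \gc_i, \gd_i$ with $0 \le i \le E_1+E_2$. Generators with larger indices are understood to be zero, and $\ga_I$ is the product of the $\ga_i$ with $i \in I$ in increasing order, with similar notation for other families. Let $\mu_{ij} = (-1)^i \binom{i+j}{i}$, and let $\Omega$ be the sum of the six $2$-forms
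\begin{align*}
\Omega_{\gd\ga} &= \sum_i \gd_i \ga_i, &
\Omega_{\gc\gb} &= \sum_{i,j} \mu_{ij} (1-z)^{-i-j-1} \gc_i \gb_j, \\
\Omega_{\gd\gc} &= \sum_{i,j} \tbinom{i}{j} \gd_i \gc_j, &
\Omega_{\gb\ga} &= \sum_{i,j} \mu_{ij} z^{-i-j-1} \gb_i \ga_j, \\
\Omega_{\gd\gb} &= \sum_{i,j} \tbinom{i}{j} z^{i-j} \gd_i \gb_j, &
\Omega_{\gc\ga} &= \sum_{i,j} \mu_{ij} \gc_i \ga_j.
\end{align*}
The exponential of a $2$-form $\sum_s \xi_s \eta_s$ is $\prod_s (1+\xi_s\eta_s)$, so taking exponentials introduces no denominators. Let $G(I,J,K,L)$ be $(1-z)^{w(J)+w(K)}$ times the coefficient of $\ga_I \gb_J \gc_K \gd_L$ in $\exp \Omega$. We examine $G$ at $1$, at $0$ and at infinity.

\textbf{At $z=1$.} The factor $(1-z)^{w(J)+w(K)}$ is the effect of multiplying each $\gb_i$ and $\gc_i$ in $\Omega$ by $(1-z)^{i+1/2}$. After this change all the coefficients of $\Omega$ belong to $\Z[z,z^{-1},(1-z)^{1/2}]$. As $G$ is a rational function, it follows that $G \in \Z[z,z^{-1}]$. At $z=1$ the rescaled form is $\sum_i \gd_i\ga_i + \sum_{i,j} \mu_{ij} \gc_i \gb_j$. Since monomials of even degree commute, the value of $G$ at $1$ is, up to signs that each depend on only one of the four sets, equal to $1_{I=L} M(K,J)$. Here $M(K,J)$ is the minor of the matrix $(\binom{i+j}{i})$ with rows $K$ and columns $J$, and minors with $|K| \ne |J|$ are taken to be zero.

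Let $A(K,Z)$ be the corresponding minor of the matrix $(\binom{i}{s})$. The identity $\binom{i+j}{i} = \sum_s \binom{i}{s}\binom{j}{s}$ and the Cauchy--Binet formula give $M(K,J) = \sum_Z A(K,Z) A(J,Z)$. We have $A(K,K)=1$, and for $Z \ne K$ we have $A(K,Z)=0$ unless $|Z|=|K|$ and $w(Z)<w(K)$. As a matrix indexed by $\mathcal{I}(E_2)$, $M$ is hence a product of two unitriangular integer matrices, and is invertible over every field.

Invertible linear maps in single positions do not change the ranks in question. It is therefore enough to decompose the value of $G$ at $1$ using integer-valued factors. We write it as $T_1+T_2$, where $T_1$ is the sum of the coefficients of the nonpositive powers of $z$ in $G$, and $T_2$ is the sum of the coefficients of the positive powers.

\textbf{At $z=0$.} From $\binom{i+s}{i}\binom{s}{j} = \binom{i+j}{i}\binom{i+s}{i+j}$ we get the identity of power series
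\begin{equation} \sum_{s \ge j} \mu_{is} \tbinom{s}{j} z^{s-j} = \mu_{ij} (1-z)^{-i-j-1}. \label{binomial identity} \end{equation}
As Laurent series in $z$ we thus have $\Omega = \Omega_{\gb\ga} + \Omega_{\gd\gc} + \sum_{s \ge 0} \xi_s \eta_s$, where
\[ \xi_s = \gd_s + \sum_i \mu_{is} \gc_i, \qquad \eta_s = \ga_s + \sum_j \tbinom{s}{j} z^{s-j} \gb_j. \]
Hence $\exp \Omega = \sum_Z \pm (\eta_Z \exp \Omega_{\gb\ga})(\xi_Z \exp \Omega_{\gd\gc})$, the sum being over finite sets $Z$ of nonnegative integers. The second factor does not depend on $z$. The exponents of $z$ in $\eta_s$ and $\Omega_{\gb\ga}$ show that the coefficient of $\ga_I\gb_J$ in the first factor is an integer multiple of $z^{w(Z)-w(I)-w(J)}$, and it vanishes unless $|Z|$ is even. So
\[ G = \sum_{|Z| \text{ even}} u_Z(I,J)\, v_Z(K,L)\, z^{w(Z)-w(I)-w(J)} (1-z)^{w(J)+w(K)} \]
for some integer-valued functions $u_Z, v_Z$. Only sets $Z \in \mathcal{I}(E_1+E_2)$ contribute to $T_1$. Once $Z$ and the value of $w(K) \in \{0, \dots, E_2\}$ are fixed, the contribution is a function of $(I,J)$ times a function of $(K,L)$. This proves the bound for $T_1$.

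\textbf{At infinity.} Applying \eqref{binomial identity} with $1/z$ in place of $z$ gives
\[ \sum_{s \ge j} \mu_{is} \tbinom{s}{j} z^{-i-s-1} = \mu_{ij}(z-1)^{-i-j-1} = -\mu_{ji}(1-z)^{-i-j-1}, \]
which is the coefficient of $\gb_i\gc_j$ in $\Omega$. As Laurent series in $1/z$ we thus have $\Omega = \Omega_{\gc\ga} + \Omega_{\gd\gb} + \sum_{s \ge 0} \xi_s' \eta_s'$, where
\[ \xi_s' = \gd_s + \sum_i \mu_{is} z^{-i-s-1} \gb_i, \qquad \eta_s' = \ga_s + \sum_j \tbinom{s}{j} \gc_j. \]
The coefficient of $\gb_J\gd_L$ in $\xi_Z' \exp \Omega_{\gd\gb}$ is an integer multiple of $z^{w(L)-w(J)-w(Z)}$. As before we get
\[ G = \sum_{|Z| \text{ even}} u_Z'(I,K)\, v_Z'(J,L)\, z^{w(L)-w(J)-w(Z)} (1-z)^{w(J)+w(K)} \]
for some integer-valued functions $u_Z', v_Z'$. The term indexed by $Z$ has degree at most $E_1+E_2-w(Z)$, so only sets $Z \in \mathcal{I}(E_1+E_2)$ contribute to $T_2$. Fixing $Z$ and $w(K)$ proves the bound for $T_2$.
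\end{proof}

\subsection{Proof of the upper bound in the general case}

The following proposition completes the proof of Theorem \ref{Pairs theorem}. It requires no assumption on the sizes of the parts.

\begin{proposition}
Let $d \ge 2$ be an integer, let $P$ be a partition of $[d]$, and let $R$ be a non-empty $P$-symmetric family of bipartitions. Then $\Rrk \Delta_P \le n^{\sqrt{k(P,R)}+o(1)}$.
\end{proposition}

\begin{proof}
We may assume that $k = k(P,R) \ge 1$. Choose $\{S,S^c\} \in R$ splitting exactly $k$ parts, say $B_1, \dots, B_k$. We show by induction on $j \in [k]$ that $\Delta_{B_1} \cdots \Delta_{B_j}$ is a sum of $2^{j-1}$ tensors, each of rank at most $n^{\sqrt{j}+o(1)}$ across some set that meets each of $B_1, \dots, B_j$ in either $B_i \cap S$ or $B_i \setminus S$. This is clear for $j=1$.

Let $T$ be one of the tensors obtained at step $j<k$, and let $S'$ be its set. A rank factorisation shows that $T$ is obtained from an identity matrix of size $n^{\sqrt{j}+o(1)}$ by applying one linear map on the side of $S'$ and another on the opposite side. In the same way $\Delta_{B_{j+1}}$ is obtained from an identity matrix of size $n$, with sides $B_{j+1} \cap S$ and $B_{j+1} \setminus S$.

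By \eqref{partition asymptotics} we may embed the index sets of these two matrices in $\mathcal{I}(E_1)$ and $\mathcal{I}(E_2)$, where $c^2E_1 = (j+o(1)) \log^2 n$ and $c^2E_2 = (1+o(1)) \log^2 n$. Then
\[ (E_2+1)\nu(E_1+E_2) = n^{\sqrt{j+1}+o(1)}. \]
Applying the four linear maps to the decomposition in Proposition \ref{Crossing} writes $T\Delta_{B_{j+1}}$ as a sum of two tensors with at most this rank, one across $S' \cup (B_{j+1} \cap S)$ and the other across $S' \cup (B_{j+1} \setminus S)$. This completes the induction.

Finally we multiply by the tensors $\Delta_B$ for the remaining parts $B$, keeping each on the side where $S$ has it. The ranks do not increase, and all the resulting bipartitions belong to $R$ by symmetry.
\end{proof}

\section{Almost linear upper bounds for large parts} \label{Section: large parts}

\subsection{An example}

When the parts are large, each label is repeated in many positions, and we can alter some of its copies while keeping the others. The effect is already visible for polynomials.

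\begin{example}
The three coefficients of $(y_0+y_1t)(z_0+z_1t)$ do not span the four monomials $y_iz_j$. They nonetheless generate an ideal containing the squares of these monomials, as for instance
\[ (y_0z_1)^2 = y_0z_1(y_0z_1+y_1z_0) - (y_0z_0)(y_1z_1). \]
Modulo the ideal, we have replaced one copy of the pair of labels $(0,1)$ by the pair $(1,0)$, which has the same sum. One new label and one old label then form the pair $(1,1)$, whose sum is larger.
\end{example}

We will iterate this step. With integer labels the number of iterations would grow with $n$. To keep it bounded we take the labels in a high-dimensional box and use the strict convexity of the Euclidean norm. This device comes from Behrend's construction \cite{Behrend}, and our use of it is close to that of Alon, Moitra and Sudakov \cite{AMS} in covering dense graphs by large induced matchings.

\subsection{Proof of the almost linear upper bound}

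\begin{proof}[Proof of Theorem \ref{Large parts theorem}]
Choose an integer $b \ge 2$ with $k5^k \le b^{\e}$, and let $L = k^3b^2$ and $m = 2^L$. The rank does not decrease with $n$, so at the cost of a factor $b^{1+\e}$ in $C$ we may assume that $n=b^q$ for some integer $q \ge 1$. We identify $[n]$ with $X = \{0, \dots, b-1\}^q$. Let $B_1, \dots, B_k$ be the parts of $P$, and fix subsets $A_i \subset B_i$ of size $m$.

The number of $v \in \Z^q$ with $\|v\|^2 \le q$ is at most $2^q (\sum_{s \in \Z} 2^{-s^2})^q \le 5^q$. We can therefore colour $X$ greedily with at most $5^q$ colours so that distinct points of the same colour are at squared distance more than $q$. Call $u,u' \in X^k$ \emph{equivalent} if $u_1+\dots+u_k = u_1'+\dots+u_k'$ and, for each $i$, the points $u_i$ and $u_i'$ have the same colour. The number of equivalence classes is at most
\[ (kb)^q\, 5^{kq} \le n^{1+\e}. \]

Let $\Phi(u) = \|u_1+\dots+u_k\|^2$, so that $0 \le \Phi(u) < k^2b^2q = Lq/k$. Suppose that $u \ne u'$ are equivalent, and let $u^{(i)}$ be obtained from $u$ by replacing $u_i$ with $u_i'$. The differences $u_i'-u_i$ sum to zero, so
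\[ \sum_{i=1}^k \big( \Phi(u^{(i)}) - \Phi(u) \big) = \sum_{i=1}^k \|u_i'-u_i\|^2 > q. \]
Hence there exists $i \in [k]$ such that
\begin{equation} \Phi(u^{(i)}) > \Phi(u) + q/k. \label{potential increase} \end{equation}

Call $S$ \emph{admissible} if $S = S_1 \cup \dots \cup S_k$ with $\emptyset \ne S_i \subsetneq A_i$ for every $i$. Then $\{S,S^c\} \in R$. For such an $S$ and an equivalence class $\mathcal{C}$ we define
\[ g_{S,\mathcal{C}}(x(S)) = \sum_{u \in \mathcal{C}} \prod_{i=1}^k \prod_{j \in S_i} 1_{x_j = u_i}. \]
Let $W$ be the linear space of all tensors $\sum_{S,\mathcal{C}} g_{S,\mathcal{C}}(x(S)) f_{S,\mathcal{C}}(x(S^c))$, where the functions $f_{S,\mathcal{C}}$ are arbitrary. Every element of $W$ has $R$-rank at most $2^{km} n^{1+\e}$, so it remains to show that $\Delta_P \in W$.

For $y \in X^d$ let $1_y$ be the indicator function of $y$. We prove the following by induction on $s \in \{0, \dots, L\}$.

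\smallskip
\emph{Let $y \in X^d$. If there exists $u \in X^k$ with $\Phi(u) \ge (L-s)q/k$ such that, for each $i$, the label $u_i$ occurs at least $2^s$ times in $y(A_i)$, then $1_y \in W$.}
\smallskip

For $s=0$ there is no such $u$, so there is nothing to prove. Let $s \ge 1$, and let $\mathcal{C}$ be the class of $u$. For each $i$ choose a set $S_i \subset A_i$ of exactly $2^{s-1}$ positions where $y$ takes the value $u_i$, and let $S$ be the union of these sets, which is admissible. For $u' \in \mathcal{C}$ let $y[u']$ be obtained from $y$ by writing $u_i'$ in the positions of $S_i$ for every $i$. Then
\begin{equation} 1_y(x) = g_{S,\mathcal{C}}(x(S))\, 1_{x(S^c) = y(S^c)} - \sum_{u' \in \mathcal{C} \setminus \{u\}} 1_{y[u']}(x). \label{rewriting} \end{equation}
The first term on the right belongs to $W$. For each $u' \in \mathcal{C} \setminus \{u\}$ and each $i$, both $u_i$ and $u_i'$ occur at least $2^{s-1}$ times in $y[u'](A_i)$. The inductive hypothesis hence applies to $y[u']$ and the tuple given by \eqref{potential increase}, and shows that $1_{y[u']} \in W$. By \eqref{rewriting} we get $1_y \in W$, which completes the induction.

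If $y$ is constant on each part of $P$, then the hypothesis holds with $s=L$. As $\Delta_P$ is the sum of the tensors $1_y$ over all such $y$, it belongs to $W$.
\end{proof}

\end{document}
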